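\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\title{Moral Inversion and Overshooting:\\
How Large Must a Payoff Increase Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In sequential social learning, a larger payoff for endorsing an account can make a false consensus on that account less likely. Gradwohl, Hillman, and Spruk rule this out when the payoff increase multiplies the decision threshold by an overshoot factor $\kappa$, which can be almost as large as the bound $R$ on private likelihood ratios. Under the same assumptions, we show that the factor $\min\{\kappa,\sqrt R,R/\kappa+3\}$ suffices. For every $R$ and $\kappa$, this is within $3$ of the smallest sufficient factor. Among factors that depend on $R$ alone, $\sqrt R$ is within $1/\sqrt R$ of the smallest. For the reliability of a consensus, by contrast, the smallest such factor is exactly $R$.
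\end{abstract}

\section{Introduction}\label{sec:intro}
A society can come to agree that the victim of a harm is to blame for it. \citet{GHS2026}, henceforth GHS, call such an agreement moral inversion. In their model, individuals take turns endorsing one of two accounts, learn from earlier endorsements, and earn an expressive payoff from endorsing the favored account. GHS find that a larger payoff can lower the probability of a false consensus on the favored account and raise the reliability of a consensus on it. How large can the payoff increase be in such a reversal?

Reversals arise because public beliefs can jump past the boundaries at which learning stops. GHS measure the largest proportional jump past a boundary by an overshoot factor $\kappa$. Their Theorem~2 says that no reversal occurs if the payoff increase multiplies the odds threshold for rejecting the favored account by at least $\kappa$. This requirement grows with overshooting. When nearly all signals have close to the maximal strength $R$, the factor $\kappa$ is close to $R$. Starting from an even prior and no payoff, the theorem then covers only payoffs that almost shut learning down.

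Our main result shows that, for the probability of a false consensus, very large overshooting is almost as harmless as none. The factor $\kappa$ can be replaced by
\[
\min\{\kappa,\ \sqrt R,\ R/\kappa+3\},
\]
with no additional assumption. This is strictly smaller than $\kappa$ whenever $\kappa>\sqrt R$, and it is at most $5$ when $\kappa\ge R/2$. The reason is that a large overshoot requires strong endorsements over most of the range of public beliefs. A payoff change then has little room to alter their strength.

We next show that little further improvement is possible. For every $R$ and $\kappa$, reversals occur at every factor between $1$ and $\min\{\kappa-2/\sqrt R,\,R/\kappa\}$. The smallest sufficient factor is therefore $\min\{\kappa,R/\kappa\}$ up to a bounded additive error. Its worst case over all $\kappa$ lies between $\sqrt R-1/\sqrt R$ and $\sqrt R$.

Our last result concerns reliability. For every $R$, reliability can rise after an increase by a factor arbitrarily close to $R$. The two outcomes, which GHS cover with a single condition, thus have different thresholds.

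\paragraph{Related literature}
The learning model goes back to \citet{Banerjee1992}, \citet{BHW1992}, and \citet{SS2000}; see \citet{BHTW2024} for a survey. When beliefs cannot jump into a cascade, the martingale property gives herd probabilities in closed form, as in \citet{HSW2012} and in Theorem~1 of GHS. \citet{HH2012}, \citet{SST2021}, and GHS give conditions on signals that exclude such jumps. \citet{PP2006} give numerical examples of a different non-monotonicity, in signal accuracy.

The closest result is Theorem~2 of GHS, the only earlier comparison we know of that allows arbitrary overshooting. We take from GHS the model, the normalization of odds, the overshoot factor, and the device of smoothing a finite experiment. Our first construction also uses the mechanism of their Proposition~2, in which the higher payoff keeps an endorsement from starting a cascade. GHS compare the ranges of terminal beliefs under the two payoffs. Those ranges overlap in the cases we add, so we compare the two learning processes step by step, as in a coupling argument.

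\paragraph{Organization}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the main theorem, Section~\ref{sec:reversals} gives the two families of reversals, and Section~\ref{sec:conclusion} lists what remains open. Proofs are in the appendix.

\section{Model}\label{sec:model}
An unknown state $\theta\in\{H,L\}$ equals $H$ with probability $\rho\in(0,1)$. At each date $t=1,2,\ldots$, a new individual sees all earlier endorsements and a private signal. She endorses $a_t\in\{H,L\}$ and receives
\[
\ind\{a_t=\theta\}+v\ind\{a_t=L\},
\]
where the expressive payoff $v\in[0,1)$ is commonly known. She therefore endorses $H$ when her posterior odds on $H$ are at least $k(v)=(1+v)/(1-v)$.

Signals are independent and identically distributed given the state. Let $\lambda$ be the likelihood ratio of a signal in favor of $H$. We maintain the three assumptions of GHS, and call an experiment \emph{admissible} if it satisfies them. It is \emph{bounded}: $\lambda$ has essential infimum $1/R$ and essential supremum $R>1$. It is \emph{atomless}: the law of $\lambda$ has no atoms. It is \emph{symmetric}: the law of $\lambda$ in state $H$ is the law of $1/\lambda$ in state $L$.

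\paragraph{Inference from endorsements}
Let $y_t$ be the public odds on $H$ after $t$ endorsements, divided by $k(v)$. At normalized odds $y$, an individual endorses $H$ when $\lambda\ge1/y$. The sets $y\le1/R$ and $y\ge R$ are the $L$ and $H$ cascade regions, where the odds no longer move. Odds in $(1/R,R)$ are \emph{informative}. For such $y$, put
\[
p_\theta(y)=\PP_\theta(\lambda\ge1/y),\qquad q_\theta(y)=1-p_\theta(y),\qquad
u(y)=\frac{p_H(y)}{p_L(y)},\qquad d(y)=\frac{q_L(y)}{q_H(y)}.
\]
An $H$ endorsement moves the odds to $Uy=y\,u(y)$, and an $L$ endorsement moves them to $Dy=y/d(y)$. The payoff enters only through the starting point $y_0=\rho/[(1-\rho)k(v)]$. The \emph{overshoot factor} is
\begin{equation}\label{eq:kappa}
\kappa=\frac1R\sup_{1/R<y<R}Uy.
\end{equation}
It satisfies $1\le\kappa<R$ (GHS, Lemma~4).

\subsection{Herds and outcomes}
Almost surely, all endorsements from some date on agree. Write $\mathcal L$ and $\mathcal H$ for the events that they agree on $L$ and on $H$. Under payoff $v$, let
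\[
e_H(v)=\PP(\mathcal L\mid\theta=H),\qquad
e_L(v)=\PP(\mathcal H\mid\theta=L),\qquad
C_L(v)=\PP(\theta=L\mid\mathcal L).
\]
These are the probability of moral inversion, the probability of the opposite error, and the reliability of the favored consensus.

A \emph{payoff increase} consists of a prior and payoffs $v_1<v_2$ under both of which $y_0$ is informative. Its \emph{size} is
\[
\Delta=k(v_2)/k(v_1).
\]
In these terms, Theorem~2 of GHS states that $\Delta\ge\kappa$ implies $e_H(v_2)\ge e_H(v_1)$ and $C_L(v_2)\le C_L(v_1)$, with strict inequalities if $\Delta>\kappa$.

\section{Monotonicity with large overshooting}\label{sec:main}
Our main result lowers the size needed to compare error probabilities.

\begin{theorem}\label{thm:main}
For every admissible experiment and every payoff increase of size
\begin{equation}\label{eq:threshold}
\Delta\ \ge\ \min\Bigl\{\kappa,\ \sqrt R,\ \frac R\kappa+3\Bigr\},
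\end{equation}
we have
\[
e_H(v_2)\ge e_H(v_1)\qquad\text{and}\qquad e_L(v_2)\le e_L(v_1).
\]
\end{theorem}

To see where $R/\kappa$ comes from, give the two regimes the same signals. The lower-payoff regime starts with normalized odds that are higher by the factor $\Delta$. A reversal requires that the two processes sometimes change order. Outside a fringe next to each boundary, however, every endorsement multiplies or divides the odds by a factor between $\kappa$ and $R$. One common endorsement can therefore shrink the ratio of the two odds by at most the factor $R/\kappa$.

Several endorsements in a row can still close the gap. But the gap shrinks only if some signals lead the two regimes to act differently, and those signals push the outcomes in the expected direction. Appendix~\ref{app:main} shows that this gain covers the possible later loss. It also treats the fringes, where endorsements can be arbitrarily weak.

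For example, let $R=99$, and suppose that every signal has $\lambda$ or $1/\lambda$ in $[95,99]$. Then $\kappa\ge95^2/99>91$. The theorem of GHS requires a size above $91$, whereas Theorem~\ref{thm:main} applies at size $4.1$.

The middle term in \eqref{eq:threshold} gives a comparison that needs no information about the experiment beyond its strongest signal.

\begin{corollary}\label{cor:zero}
If $\rho=1/2$, then $e_H(v)\ge e_H(0)$ for every admissible experiment and every $v$ with
\[
\frac{\sqrt R-1}{\sqrt R+1}\le v<\frac{R-1}{R+1}.
\]
\end{corollary}

By comparison, the interval in Corollary~1 of GHS, on which the inequality is strict, shrinks to a point as $\kappa$ approaches $R$.

\section{Reversals below the threshold}\label{sec:reversals}
Could a much smaller increase suffice? We answer this with experiments that have five narrow clusters of signals.

\subsection{The probability of an incorrect consensus}
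\begin{theorem}\label{thm:sharp}
Let $1<\kappa<R$ and
\begin{equation}\label{eq:lower}
1<\Delta<\min\Bigl\{\kappa-\frac2{\sqrt R},\ \frac R\kappa\Bigr\}.
\end{equation}
There are an admissible experiment with bound $R$ and overshoot factor $\kappa$, and a payoff increase of size $\Delta$, such that $e_H(v_2)<e_H(v_1)$.
\end{theorem}

The bounds in \eqref{eq:threshold} and \eqref{eq:lower} differ by $2/\sqrt R$ when $\kappa\le\sqrt R$, and by at most $3$ in all cases. Taking $\kappa=\sqrt R+1/\sqrt R$ gives a reversal at every size between $1$ and $\sqrt R-1/\sqrt R$. Hence the best threshold that depends only on $R$ lies in
\[
\bigl[\sqrt R-1/\sqrt R,\ \sqrt R\bigr].
\]

In the construction, the strongest signals are rare. Under the lower payoff, one $L$ endorsement leads to odds at which only these signals can induce $H$. Further $L$ endorsements then carry beliefs to the boundary with almost no overshoot. Under the higher payoff, the first $L$ endorsement stops just short of those odds, and a second one overshoots by almost $\kappa$.

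\subsection{The reliability of consensus}
Since $\kappa<R$, the theorem of GHS orders reliability whenever $\Delta\ge R$. No smaller function of $R$ does so.

\begin{theorem}\label{thm:reliability}
Let $R>1$ and $\Delta_0<R$. There are an admissible experiment with bound $R$, and a payoff increase of size greater than $\Delta_0$, such that $C_L(v_2)>C_L(v_1)$.
\end{theorem}

Here every history that ends in an $L$ consensus under the lower payoff carries the same evidence for $L$. Under the higher payoff, every such history carries at least as much, and some carry more.

\section{Conclusion}\label{sec:conclusion}
Up to an additive constant, the largest payoff increase that can make moral inversion less likely has size $\min\{\kappa,R/\kappa\}$. Large reversals of this kind thus require intermediate overshooting, while reliability can reverse at sizes close to $R$. We have not determined the threshold exactly, and the additive gap between Theorems~\ref{thm:main} and~\ref{thm:sharp} matters when $R$ or $R/\kappa$ is small. Our proof also uses symmetry, and we do not know whether Theorem~\ref{thm:main} holds without it.

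\clearpage
\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Learning dynamics}\label{app:dynamics}
\subsection{Updates and convergence}
Write $\PP^y_\theta$ for the law of the process started at $y$ in state $\theta$. On the informative interval, $u(y)=\EE_L[\lambda\mid\lambda\ge1/y]$ is continuous and nonincreasing. Likewise $d$ is continuous and nondecreasing, and
\[
1<u(y),\,d(y)\le R,\qquad Dy\le1\le Uy.
\]
Symmetry gives
\[
q_L(y)=p_H(1/y),\qquad q_H(y)=p_L(1/y),\qquad d(y)=u(1/y).
\]
In particular, $p_L(1)=q_H(1)=1/(1+u(1))<1/2$. Also, $(1/y_t)$ under $\PP^y_L$ has the law of $(y_t)$ under $\PP^{1/y}_H$. We call this \emph{reflection}.

We use the following known facts (\citealp{SS2000}; GHS, Lemmas~2 and~4). The odds stay in $I=[1/(\kappa R),\kappa R]$ and converge almost surely to a limit $y_\infty$. Exactly one of $\mathcal L$ and $\mathcal H$ occurs, with $y_\infty\le1/R$ on $\mathcal L$ and $y_\infty\ge R$ on $\mathcal H$. Since $y_t/y_0$ is the likelihood ratio of the history, $y_t$ is a bounded martingale in state $L$, and $1/y_t$ is one in state $H$. For any event $E$ determined by the endorsements,
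\begin{equation}\label{eq:change}
y\,\PP^y_H(E)=\EE^y_L[y_\infty\ind_E].
\end{equation}

\subsection{A rescaled error probability}
For $y\in I$, define
\[
f(y)=\PP^y_H(\mathcal L),\qquad V(y)=\frac yR\bigl[1+(\kappa R^2-1)f(y)\bigr].
\]
Thus $V(y)=\kappa Ry$ in the $L$ cascade region, $V(y)=y/R$ in the $H$ cascade region, and $V(y)\ge y/R$ everywhere. Moreover,
\begin{equation}\label{eq:equiv}
f(x)\le f(y)\quad\Longleftrightarrow\quad V(x)\le\frac xy\,V(y).
\end{equation}

\begin{lemma}\label{lem:V}
For $y\in I$, we have $V(y)=\EE^y_L[V(y_\infty)]\in[1,\kappa]$. For informative $y$,
\[
V(y)=q_L(y)V(Dy)+p_L(y)V(Uy).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:change}, the expectation equals $\kappa Ryf(y)+y(1-f(y))/R=V(y)$. In both cascade regions of $I$, the values of $V$ lie in $[1,\kappa]$. The recursion follows from the Markov property.
\end{proof}

\begin{lemma}\label{lem:run}
For $1<z<R$, let $z^\infty$ be the limit of the odds along the history $HHH\cdots$ started at $z$. Then $R\le z^\infty\le Ru(z)$, and
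\[
\PP^z_L(HHH\cdots)\ge\frac{z-1}{z^\infty-1},\qquad
\PP^z_H(HHH\cdots)\ge\frac{1-1/z}{1-1/z^\infty}.
\]
\end{lemma}
\begin{proof}
Along this history the odds increase by factors of at most $u(z)$ for as long as they are below $R$. They cannot converge to a point below $R$, because $u$ is continuous and exceeds one. Now stop the process just after the first $L$ endorsement, when the odds are at most one. If $\pi$ is the first probability, optional stopping gives $z\le\pi z^\infty+1-\pi$. By \eqref{eq:change}, the second probability is $\pi z^\infty/z$.
\end{proof}

\section{Proof of the payoff comparison}\label{app:main}
Put $r=\sqrt R$. Until the final subsection, assume that $\kappa>r$. Define
\[
m=\min\{r,3\},\qquad \delta=\frac R\kappa,\qquad
\phi=\frac m{\kappa+m},\qquad \Lambda=\frac1\phi,
\]
and
\[
\tau=\delta+\phi(\kappa-\delta)=\frac{R+m\kappa}{\kappa+m}.
\]
Since $(\kappa+m)(r-\tau)=(r-m)(\kappa-r)$, we have
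\begin{equation}\label{eq:tau}
1<\delta<\tau\le\min\{r,\delta+3\},
\end{equation}
with $\tau=r$ when $m=r$. Also,
\begin{equation}\label{eq:constants}
\kappa-\tau=(1-\phi)(\kappa-\delta),\qquad
\kappa\le\Lambda\tau=\kappa+\frac Rm\le\kappa(R+1).
\end{equation}

The map $U$ is continuous, with limits $1$ and $R$ at the ends of the informative interval. The supremum in \eqref{eq:kappa} is therefore attained at an informative point $Y$. Put $u_*=u(Y)=\kappa R/Y$. Then $\kappa\le Y<R$, and
\begin{equation}\label{eq:steps}
u(z)\ge u_*\ge\kappa\quad\text{for }z\le Y,\qquad
d(z)\ge u_*\ge\kappa\quad\text{for }z\ge1/Y.
\end{equation}
In particular, $p_L(1)\le1/(1+\kappa)$. Hence the constants
\[
c=\Lambda\,p_L(1),\qquad b=\Bigl(1-\frac1\kappa\Bigr)(1-c)\,q_L(1)
\]
satisfy $0\le c\le1$ and $0\le b\le1-1/\kappa$.

\subsection{Odds near a boundary}
Call informative odds $x$ \emph{slow} if $x>Y$ and $Ux<R$. Slow odds satisfy
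\begin{equation}\label{eq:slow}
u(x)<R/x<R/Y\le\delta.
\end{equation}

\begin{lemma}\label{lem:location}
If $x$ is slow, then
\[
\frac{x-1}{R-1}\ge\frac{2(\kappa-1)}{R+\kappa-2}\ge\frac2{r+2}.
\]
\end{lemma}
\begin{proof}
Write $p=p_L(x)$ and $q=q_H(x)$. The event $\{1/x\le\lambda<1\}$ is at most $x$ times as likely in state $L$ as in state $H$. So $p-p_L(1)\le x(q_H(1)-q)$, which gives
\[
p+xq\le\frac{1+x}{1+u(1)}.
\]
The inequalities $Ux\le R$ and $d(x)\le R$ read $Rp+xq\ge x$ and $p+Rq\ge1$. Adding them with weights $R-x$ and $x(R-1)$ gives
\[
(R^2-x)(p+xq)\ge x(2R-x-1).
\]
The two displays imply $x\,u(1)\le R(R+Rx-2x)/(2R-x-1)$. Since $x\,u(1)\ge Yu_*=\kappa R$, we obtain
\[
(\kappa-1)(2R-x-1)\le(R-1)(x-1).
\]
This rearranges to the first inequality. The middle term of the lemma increases in $\kappa$ and equals $2/(r+2)$ at $\kappa=r$.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $x$ be slow.
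\begin{enumerate}
\item[(i)] $\tau V(1/x)\ge\kappa$.
\item[(ii)] From $Ux$, the history $HHH\cdots$ ends with $V(y_\infty)\le\delta$. Its probability $\pi$ in state $L$ satisfies $\pi\ge(1-\phi)(1-b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:run} and \eqref{eq:slow}, $x^\infty\le R^2/x\le R\delta$. By reflection, the history $LLL\cdots$ from $1/x$ ends with $V(y_\infty)\ge\kappa/\delta$, and in state $L$ it has probability
\[
\pi'\ge\frac{1-1/x}{1-x/R^2}.
\]
Lemma~\ref{lem:V} gives $V(1/x)\ge1+\pi'(\kappa/\delta-1)$.

If $m=3$, then $\pi'\ge1-1/\kappa\ge1-\phi$. Since $\tau\ge\delta$, it follows that $\tau V(1/x)\ge\tau+(1-\phi)(\kappa-\delta)=\kappa$.

If $m=r$, Lemma~\ref{lem:location} gives $x\ge x_0=r(2r+1)/(r+2)$. Therefore
\[
1+\frac x{R^2}-\frac2x\ \ge\ 1+\frac{x_0}{R^2}-\frac2{x_0}
=\frac{(r-1)^2(2r^3+7r^2+6r+1)}{r^3(r+2)(2r+1)}\ \ge\ 0.
\]
This implies $\pi'\ge1/2$, so $V(1/x)\ge(1+\kappa^2/R)/2\ge\kappa/r$.

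(ii) The limit of the odds is at most $Ru(x)$, so $V(y_\infty)\le u(x)\le\delta$. By Lemma~\ref{lem:run},
\[
\pi\ge\frac{x\,u(x)-1}{R\,u(x)-1}\ge\frac{x-1}{R-1}.
\]

If $m=3$, use $p_L(1)\le1/u_*\le x/(\kappa R)$ and $(1-1/\kappa)x/R\le(x-1)/R\le\pi$ to get
\[
1-b\le\frac1\kappa+\Bigl(1-\frac1\kappa\Bigr)(\Lambda+1)p_L(1)
\le\frac{1+(2+\kappa/3)\pi}\kappa.
\]
By Lemma~\ref{lem:location}, $\pi\ge2/(\kappa+2)$, so $1\le(1+2\kappa/3)\pi$. Hence $1-b\le(\kappa+3)\pi/\kappa=\pi/(1-\phi)$.

If $m=r$, then $c\le(\kappa+r)/[r(\kappa+1)]\le2/(r+1)$. Thus
\[
b\ge\frac{\kappa-1}{\kappa+1}\cdot\frac{r-1}{r+1}\ge\Bigl(\frac{r-1}{r+1}\Bigr)^2,
\qquad 1-b\le\frac{4r}{(r+1)^2}\le\frac4{r+2}.
\]
On the other hand, Lemma~\ref{lem:location} gives
\[
\frac\pi{1-\phi}\ge\frac{2(\kappa-1)(\kappa+r)}{\kappa(R+\kappa-2)}\ge\frac4{r+2}.
\]
The last step holds because
\[
(r+2)(\kappa-1)(\kappa+r)-2\kappa(R+\kappa-2)=(\kappa-r)(r\kappa+r+2)\ge0.\qedhere
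\]
\end{proof}

\subsection{Odds two endorsements from a cascade}
\begin{lemma}\label{lem:drop}
If $x\le Y$ is informative and $Ux<R$, then $Dx\le1/\kappa$.
\end{lemma}
\begin{proof}
If $x<1/Y$, then $Dx<x<1/\kappa$. If $1/Y\le x\le1$, the claim follows from \eqref{eq:steps}. So let $x>1$, and write $p=p_L(x)$ and $q=q_H(x)$. Then
\[
p+xq=\EE_L[\min\{1,x\lambda\}]\le p_L(Y)+x\,q_H(Y)=x-(xu_*-1)\,p_L(Y).
\]
The inequality $DY\le1$ is equivalent to $p_L(Y)\ge(Y-1)/(\kappa R-1)$. Substituting,
\[
(\kappa R-1)(p+xq)\le x(u_*-1)+Y-1.
\]
Since $xu_*\le Ux<R$, we have $x(u_*-\kappa)=xu_*(1-Y/R)\le R-Y$. Also, $Ux<R$ gives $x\le Rp+xq$. Therefore
\[
(\kappa R-1)(p+xq)\le(\kappa-1)x+R-1\le(\kappa-1)(Rp+xq)+R-1.
\]
This simplifies to $\kappa xq\le1-p$, which is the claim.
\end{proof}

Let $\mathcal A$ be the set of informative $x$ with $1/Y\le Dx\le1/\kappa$.

\begin{lemma}\label{lem:center}
If $x\in\mathcal A$ and $1/y\in\mathcal A$, then $V(x)\le\tau V(y)$.
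\end{lemma}
\begin{proof}
Let $E=\{V(y_\infty)\le\delta\}$ and $\ell_\theta=\inf_{z\in\mathcal A}\PP^z_\theta(E)$. In the cascade regions, $V(1/z)=\kappa/V(z)$. Reflection therefore gives $\PP^y_L(V(y_\infty)\ge\kappa/\delta)\ge\ell_H$. By Lemma~\ref{lem:V} and $\tau\ge\delta$,
\[
V(x)\le\kappa-\ell_L(\kappa-\delta),\qquad \tau V(y)\ge\tau+\ell_H(\kappa-\delta).
\]
In view of \eqref{eq:constants}, it suffices to prove
\begin{equation}\label{eq:goal}
1-\ell_L-\ell_H\le\phi.
\end{equation}

\emph{Bounds on $\ell_L$ and $\ell_H$.}
Fix $z\in\mathcal A$, and note that $z\le R\,Dz\le\delta$. By \eqref{eq:steps}, $DDz\le1/\kappa^2<1/R$. Thus $E$ occurs after the endorsements $LL$.

After $LH$, the odds are $z'=UDz=Dz\cdot d(1/Dz)\in[1,\delta]$. Both $z$ and $z'$ are less than $1/Dz$, so the monotonicity of $d$ gives $z'\ge z$ and $Dz'\ge Dz\ge1/Y$. If $Uz'<R$, then $z'\in\mathcal A$ by Lemma~\ref{lem:drop}. Otherwise $V(Uz')=Uz'/R\le z'\le\delta$, so $E$ occurs if the next endorsement is $H$. In either case,
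\begin{equation}\label{eq:renewal}
\PP^z_\theta(E)\ge q_\theta(z)\bigl[1-p_\theta(Dz)\bigl(1-\PP^{z'}_\theta(E)\bigr)\bigr].
\end{equation}

Put $A=q_L(r)$ and $B=q_H(r)$. Then $B\le q_H(1)\le1/(1+\kappa)<1/2$. Since $z\le r$ and $Dz\le1/r$,
\[
q_L(z)\ge A,\qquad q_H(z)\ge B,\qquad p_L(Dz)\le B,\qquad p_H(Dz)\le A.
\]
If $z'\in\mathcal A$, the right side of \eqref{eq:renewal} is at least $A(1-B)+AB\ell_L$ in state $L$, and at least $B(1-A)+AB\ell_H$ in state $H$. If $Uz'\ge R$, use $p_L(z')\ge p_L(z)$ and $p_H(z')\ge1/2$. The right side is then at least $q_L(z)(1-Bq_L(z))\ge A(1-AB)$ in state $L$, and at least $B(1-A/2)$ in state $H$. Taking infima over $z$ gives
\begin{equation}\label{eq:ell}
\ell_L\ge\min\Bigl\{\frac{A(1-B)}{1-AB},\ A(1-AB)\Bigr\},\qquad
\ell_H\ge\frac{B(1-A)}{1-AB}.
\end{equation}
For the second bound we used $(1-A/2)(1-AB)\ge(1-A/2)^2\ge1-A$. In the rest of the proof, $u$ denotes $u(r)=(1-B)/(1-A)$, which is at least $\kappa$.

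\emph{The case $m=3$.}
By \eqref{eq:ell},
\[
1-\ell_L\le1-A(1-B)\le B+(1-B)^2/\kappa.
\]
The right side is convex in $B\in[0,1/(1+\kappa)]$. Its endpoint values are $1/\kappa$ and $(2\kappa+1)/(1+\kappa)^2$. Both are at most $3/(\kappa+3)=\phi$, which proves \eqref{eq:goal}.

\emph{The case $m=r$.}
Write $d(r)=A/B=s^2$ with $s>1$. Then $s\le r<\kappa\le u\le s^2$, and so $\phi\ge s/(u+s)$. Also $B=(u-1)/(us^2-1)$. If the first term attains the minimum in \eqref{eq:ell}, then
\[
(u+s)(1-\ell_L-\ell_H)\le(u+s)\frac{(1-A)(1-B)}{1-AB}
=\frac{(1+s/u)(s^2-1)}{s^2-u^{-2}}.
\]
This decreases in $u$ and equals $2s^2/(s^2+1)\le s$ at $u=s$, so \eqref{eq:goal} holds.

If the second term attains the minimum, use $\ell_H\ge B(1-A)$. Then $(u+s)(1-\ell_L-\ell_H)$ is at most
\begin{align*}
F&=(u+s)\bigl[(1-A)(1-B)+A^2B\bigr]\\
&=(1-B)^2+s(1-B)(1-s^2B)+(u+s)s^4B^3.
\end{align*}
For fixed $s$, the function $u=(1-B)/(1-s^2B)$ is increasing and convex in $B$. Hence $F$ is convex in $B$, and it suffices to check $F\le s$ at $u=s$ and at $u=s^2$.

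At $u=s$, with $T=s^2+s+1$,
\[
\frac Fs=\frac{2s(s+1)^2}{T^2}+\frac{2s^4}{T^3}\le\frac89+\frac19.
\]
Here we used $3s\le T$, $3(s+1)^2\le4T$, and
\[
T^3\ge(s^6+6s^2)+(3s^5+7s^3)+6s^4\ge(4+9+6)s^4.
\]
At $u=s^2$,
\[
1-\frac Fs=1-\frac{(s+1)(s^2+2s^4)}{(1+s^2)^3}
=\frac{s^4(s-1)^2+s^2(2-s)+1}{(1+s^2)^3}.
\]
This is positive for $s\le2$. For $s>2$ it is positive because $s^4(s-1)^2\ge s^3$.
\end{proof}

\subsection{Comparing two starting points}
\begin{proposition}\label{prop:pair}
For all $x,y\in I$, with $\Delta=x/y$,
\[
V(x)-\Delta V(y)\le\Lambda(\tau-\Delta)^+.
\]
\end{proposition}
\begin{proof}
Let $S$ be the smallest nonnegative number such that
\begin{equation}\label{eq:hyp}
V(x)-\Delta V(y)\le\Lambda(\tau-\Delta)^++Sx\qquad\text{for all }x,y\in I.
\end{equation}
It is finite by Lemma~\ref{lem:V}. Put $\beta=p_H(1)<1$. We show that every pair satisfies
\begin{equation}\label{eq:target}
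V(x)-\Delta V(y)\le\Lambda(\tau-\Delta)^++\beta Sx.
\end{equation}
Then $S\le\beta S$, and so $S=0$.

The left side of \eqref{eq:target} is at most $\kappa-\Delta$. This settles $\Delta\ge\kappa$. It also settles $\Delta\le\delta$, where
\[
\kappa-\Delta=\Lambda(\tau-\delta)+(\delta-\Delta)\le\Lambda(\tau-\Delta).
\]
If $x\ge R$ or $y\le1/R$, the left side is nonpositive by \eqref{eq:equiv}. It remains to treat pairs with
\begin{equation}\label{eq:range}
1/R<y<x<R,\qquad \delta<\Delta<\kappa.
\end{equation}
For these, $y<R/\delta=\kappa\le Y$. With $t=\max\{\tau,\Delta\}$, a sufficient condition for \eqref{eq:target} is
\begin{equation}\label{eq:enough}
V(x)\le tV(y)+\beta Sx.
\end{equation}
To see this, multiply \eqref{eq:enough} by $\Delta/t$, add $(1-\Delta/t)V(x)\le(\kappa/\tau)(\tau-\Delta)^+$, and use \eqref{eq:constants}.

For informative $y\le x$, let $\mu_\theta=p_\theta(x)-p_\theta(y)$. This is the probability of the signals $1/x\le\lambda<1/y$, on which the two starting points lead to different endorsements. Hence
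\begin{equation}\label{eq:mu}
\mu_L/x\le\mu_H\le\mu_L/y.
\end{equation}

\medskip\noindent\emph{Step 1: one $L$ endorsement from $y$ starts a cascade.}
We show that for all informative $y\le x$ with $Dy\le1/R$, whatever their ratio,
\begin{equation}\label{eq:onestep}
V(x)-\Delta V(y)\le c(\tau-\Delta)^++\beta Sx.
\end{equation}
This implies \eqref{eq:target}. The function $W(z)=V(z)/z$ is affine in $f$, so $W(z)=q_H(z)W(Dz)+p_H(z)W(Uz)$. It takes its maximum $\kappa R$ in the $L$ cascade region and its minimum in the $H$ cascade region. Thus
\[
W(x)-W(y)\le p_H(y)\bigl[W(Ux)-W(Uy)\bigr]-\mu_H\bigl[\kappa R-W(Ux)\bigr].
\]
If $Ux\ge R$, the right side is nonpositive. Otherwise $1\le Ux<R$. By \eqref{eq:mu},
\begin{align*}
p_H(y)\Bigl(\frac\tau{Ux}-\frac1{Uy}\Bigr)
&=\frac{\tau p_L(x)}x-\frac{\tau\mu_H}{Ux}-\frac{p_L(y)}y\\
&\le p_L(y)\Bigl(\frac\tau x-\frac1y\Bigr)+\tau\mu_H\Bigl(1-\frac1{Ux}\Bigr).
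\end{align*}
Apply \eqref{eq:hyp} to the pair $(Ux,Uy)$, and use $W(Ux)\le\kappa/Ux$. This gives
\begin{align*}
W(x)-W(y)\le{}&\Lambda p_L(y)\Bigl(\frac\tau x-\frac1y\Bigr)^++p_H(y)S\\
&+\mu_H\Bigl[\Lambda\tau\Bigl(1-\frac1{Ux}\Bigr)-\kappa\Bigl(R-\frac1{Ux}\Bigr)\Bigr].
\end{align*}
The last bracket is nonpositive, by \eqref{eq:constants} and $(R+1)(1-1/Ux)\le R-1/Ux$. Finally, $y\le R\,Dy\le1$, so $\Lambda p_L(y)\le c$ and $p_H(y)\le\beta$. Multiplying by $x$ proves \eqref{eq:onestep}.

\medskip\noindent\emph{Step 2: the odds after an $L$ endorsement.}
From now on, assume \eqref{eq:range} and $y':=Dy>1/R$. If $y<1/Y$, then $1/y$ is slow, and Lemma~\ref{lem:slow}(i) gives \eqref{eq:enough}. So assume also that $y\ge1/Y$. Every $z\in[x,R)$ then satisfies
\[
1\ge Dz\ge z/R>y/\kappa\ge y',
\]
so $Dz$ is informative. Put $g=Dx/y'$. Since $d$ is nondecreasing, $1<g\le\Delta$.

If $Dy'\le1/R$, Step~1 applied to $(Dx,y')$ gives
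\begin{equation}\label{eq:short}
V(Dx)\le gV(y')+c(\tau-g)^++\beta S\,Dx.
\end{equation}
If $Dy'>1/R$, we claim that
\begin{equation}\label{eq:long}
V(Dz)\le\tau V(y')\qquad\text{for all }z\in[x,R).
\end{equation}
When $y'<1/Y$, this follows from Lemma~\ref{lem:slow}(i). When $y'\ge1/Y$, it follows from Lemma~\ref{lem:center} once we check that $Dz$ and $1/y'$ belong to $\mathcal A$.

By \eqref{eq:steps}, $y'>u_*/R$ and $y>\kappa^2/R>1\ge Dz$. Hence
\[
DDz\ge\frac z{R\,d(y)}>\frac{y'}\kappa>\frac{u_*}{\kappa R}=\frac1Y.
\]
Also $DDz\le1/\kappa$, because $1/Y\le Dz\le1$. Thus $Dz\in\mathcal A$.

Next, Lemma~\ref{lem:drop} gives $D(1/y')\le1/\kappa$. Since $D(1/y')=1/Uy'$, it remains to show $Uy'\le Y$. If $yy'\ge1$, then $Uy'=y'd(1/y')\le y'd(y)=y<Y$. If $yy'<1$, then $(y')^2<1/u_*$, so $Uy'\le R/\sqrt{u_*}=\sqrt{\delta Y}<Y$. This proves \eqref{eq:long}.

Since $c\le1\le V(y')$, each of \eqref{eq:short} and \eqref{eq:long} implies
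\begin{equation}\label{eq:both}
V(Dx)\le tV(y')+\beta S\,Dx.
\end{equation}

\medskip\noindent\emph{Step 3: $Ux\ge R$.}
Here $p_L(x)V(Ux)=xp_H(x)/R$, while $t\,p_L(y)V(Uy)\ge t\,yp_H(y)/R\ge xp_H(y)/R$. Note also that $q_L(x)Dx\le x$. Lemma~\ref{lem:V}, \eqref{eq:both}, and \eqref{eq:mu} give
\[
V(x)-tV(y)\le\beta Sx-\mu_L\,tV(y')+\frac{x\mu_H}R
\le\beta Sx-\mu_L\Bigl(t-\frac\Delta R\Bigr).
\]
This proves \eqref{eq:enough}.

\medskip\noindent\emph{Step 4: $Ux<R$ and $x\le Y$.}
Lemma~\ref{lem:drop} shows that $Dx$ and $D(1/y)$ are at most $1/\kappa$. By \eqref{eq:steps}, both $y$ and $1/x$ exceed $u_*/R=\kappa/Y$. Since $\Delta>\delta$,
\[
Dx\ge\frac xR>\frac y\kappa>\frac1Y,\qquad
D(1/y)\ge\frac1{Ry}>\frac1{\kappa x}>\frac1Y.
\]
So $x$ and $1/y$ belong to $\mathcal A$, and Lemma~\ref{lem:center} gives \eqref{eq:enough}.

\medskip\noindent\emph{Step 5: $x$ is slow.}
Let $\pi$ be as in Lemma~\ref{lem:slow}(ii). By \eqref{eq:steps} and \eqref{eq:slow},
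\begin{equation}\label{eq:ratio}
\frac{p_L(y)}{p_L(x)}\le\frac{u(x)}{u(y)}\le\frac{R/Y}{u_*}=\frac1\kappa.
\end{equation}

Suppose first that $Dy'>1/R$, and put $M=\min\{\kappa,\tau V(y')\}\in[\tau,\kappa]$. Stop the process from $x$ just after its first $L$ endorsement, and apply \eqref{eq:long}. This gives the first of the bounds
\[
V(x)\le M-p_L(x)\,\pi\,(M-\delta),\qquad \tau V(y)\ge M-p_L(y)(M-\tau).
\]
The second follows from $V(Uy)\ge1$. We have $M-\tau\le(1-\phi)(M-\delta)$ by \eqref{eq:constants}, and $\pi\ge(1-\phi)(1-b)\ge(1-\phi)/\kappa$. With \eqref{eq:ratio}, these give $V(x)\le\tau V(y)$, and hence \eqref{eq:enough}.

Suppose finally that $Dy'\le1/R$, and write $V'=V(y')$. Use Lemma~\ref{lem:V}, $V(Uy)\ge1$, \eqref{eq:short}, and $(\tau-g)^+\le(\tau-\Delta)^++\Delta-g$. The result is
\begin{equation}\label{eq:last}
V(x)-\Delta V(y)\le q_L(x)\,c\,(\tau-\Delta)^++p_L(x)\bigl[V(Ux)-\Delta\bigr]-J+\beta Sx,
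\end{equation}
where
\[
J=q_L(x)(\Delta-g)(V'-c)+\mu_L\Delta(V'-1).
\]
To bound $J$, put $w=\max\{\Delta,1/y'\}$. Then
\[
q_L(x)(\Delta-g)+\mu_L\Delta=q_L(y)\Delta-q_L(x)g=\frac{x\mu_H}{y'}\ge\mu_Lw,
\]
since the first expression is at least $\mu_L\Delta$ and the third is at least $\mu_L/y'$. As $V'-c\ge(1-c)V'$, it follows that $J\ge(1-c)\mu_L(wV'-\Delta)$.

Because $Dy'$ lies in the $L$ cascade region and $Dy'\ge y'/R$, Lemma~\ref{lem:V} gives $V'\ge q_L(y')\kappa y'+p_L(y')$. Therefore
\[
wV'-\Delta\ge q_L(y')(\kappa-\Delta)\ge q_L(1)(\kappa-\Delta).
\]
By \eqref{eq:ratio}, $\mu_L\ge(1-1/\kappa)p_L(x)$. Altogether, $J\ge b\,p_L(x)(\kappa-\Delta)$.

Lemma~\ref{lem:slow}(ii) and \eqref{eq:constants} give
\[
V(Ux)\le\kappa-\pi(\kappa-\delta)\le\kappa-(1-b)(\kappa-\tau).
\]
Hence $p_L(x)[V(Ux)-\Delta]-J\le p_L(x)(1-b)(\tau-\Delta)$. The right side of \eqref{eq:last} is thus at most $(\tau-\Delta)^++\beta Sx$. This proves \eqref{eq:target} in the last remaining case.
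\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ and $y$ be the initial normalized odds under $v_1$ and $v_2$, so that $x/y=\Delta$. If $\kappa\le r$, condition \eqref{eq:threshold} says that $\Delta\ge\kappa$, and Lemma~\ref{lem:V} gives $V(x)\le\Delta V(y)$. If $\kappa>r$, then $\Delta\ge\tau$ by \eqref{eq:tau}, and Proposition~\ref{prop:pair} gives the same inequality. By \eqref{eq:equiv},
\[
e_H(v_1)=f(x)\le f(y)=e_H(v_2).
\]
The pair $(1/y,1/x)$ also has ratio $\Delta$. By reflection, $e_L(v_2)=f(1/y)\le f(1/x)=e_L(v_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
The stated range is $\sqrt R\le k(v)<R$. Apply Theorem~\ref{thm:main} with $v_1=0$ and $v_2=v$.
\end{proof}

\section{Reversal examples}\label{app:reversals}
\subsection{A five-signal family and its atomless version}
Fix $1<h<R$ and positive weights $w_1,w_2,w_3$. Let $\lambda$ take the values $1/R$, $1/h$, $1$, $h$, $R$. In state $H$, their probabilities are proportional to $w_1$, $w_2$, $w_3$, $hw_2$, $Rw_1$. In state $L$, the list is reversed. Endorsements multiply the odds by the following factors:
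\[
\begin{array}{lcccc}\toprule
\text{Odds in}&(1/R,1/h)&(1/h,1)&(1,h)&(h,R)\\\midrule
\text{After }H&d_1&d_0&u_0&u_1\\
\text{After }L&1/u_1&1/u_0&1/d_0&1/d_1\\\bottomrule
\end{array}
\]
Here $d_1=R$, and
\[
d_0=\frac{Rw_1+hw_2}{w_1+w_2},\qquad
u_0=\frac{Rw_1+hw_2+w_3}{w_1+w_2+w_3},\qquad
u_1=\frac{Rw_1+(h+1)w_2+w_3}{w_1+(h+1)w_2+w_3}.
\]

We remove the atoms much as GHS do. Under an even prior, the posterior $\lambda/(1+\lambda)$ has five atoms, placed symmetrically about $1/2$. Spread each uniformly over a short interval that contains it, keeping the symmetry and the two extreme endpoints. The resulting law of posteriors defines an admissible experiment with bound $R$. Outside small neighborhoods of the five values, the table still applies, with slightly different $d_0,d_1,u_0,u_1$. Both the neighborhoods and the changes vanish with the length of the intervals.

Each transition table below rests on finitely many strict inequalities, which locate the listed odds. Given those locations, its transitions are identities in the multipliers. The tables therefore remain valid after sufficiently fine smoothing, with the starting points held fixed.

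Any informative $x>y$ are the starting points of a payoff increase of size $x/y$: take prior odds $x$, $v_1=0$, and $k(v_2)=x/y$.

\subsection{The error probability}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $K$ range over a compact neighborhood of $\kappa$ on which \eqref{eq:lower} holds with $K$ in place of $\kappa$. Put $h=\sqrt{KR\Delta}$, $w_1=\varepsilon$, and $w_2=1$. Choose $w_3$ so that $u_0=h/\Delta$. This is possible because
\[
\sqrt R<h/\Delta<h<R.
\]
Note that $hu_0=KR$. As $\varepsilon\to0$, we have $d_0\downarrow h$ and $u_1\to1$. Take $x=\sqrt{d_0/h}$, which is slightly above one, and $y=x/\Delta$.

Then $x/d_0=1/(xh)$, $y/u_0=x/h$, and $yd_0/u_0=x^3$. For small $\varepsilon$, the transitions are as follows. A star marks a cascade, and a dagger marks a point of $(1/R,1/h)$.
\[
\begin{array}{llll}\toprule
\text{Odds}&\text{Location}&\text{After }L&\text{After }H\\\midrule
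x&(1,h)&x/d_0\ {}^\dagger&xu_0\\
xu_0&(1,h)&xu_0/d_0&xu_0^2\ {}^*\\
xu_0/d_0&(1/h,1)&x/d_0\ {}^\dagger&xu_0\\\midrule
y&(1/h,1)&y/u_0&yd_0\\
y/u_0&(1/h,1)&y/u_0^2\ {}^*&yd_0/u_0\\
yd_0/u_0&(1,h)&y/u_0&yd_0\\
yd_0&(1,h)&y&yd_0u_0\ {}^*\\\bottomrule
\end{array}
\]
Now smooth the experiment. Each process almost surely reaches one of its two marked points. Optional stopping of $1/y_t$ in state $H$ gives
\[
f(y)=\frac{d_0u_0-1}{d_0u_0^3-1}<\frac1{u_0^2},\qquad
f(x)=\frac{u_0^2-1}{d_0u_0^2-1}\,f(x/d_0).
\]
By Lemma~\ref{lem:run} and reflection, $f(x/d_0)\ge(h-1)/(Ru_1-1)$. Thus $f(x)>f(y)$ whenever
\[
(u_0^2-1)(h-1)>d_0(Ru_1-1).
\]
As the smoothing intervals and then $\varepsilon$ shrink to zero, this condition becomes $u_0^2-R>(R-1)/(h-1)$. That inequality holds strictly, since $K-\Delta>2/\sqrt R$ and $h>\Delta\sqrt R$ give
\[
u_0^2-R=\frac{R(K-\Delta)}\Delta>\frac{2\sqrt R}\Delta
>\frac{R-1}{\Delta(\sqrt R-1)}>\frac{R-1}{h-1}.
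\]
So $e_H(v_1)>e_H(v_2)$ for small $\varepsilon$ and fine smoothing.

It remains to match the overshoot factor. Fix a small $\eta>0$. For fine smoothing, $Uz$ is at most $(1+\eta)R$ when $z\le1+\eta$, at most $(h+\eta)u_0$ when $1+\eta\le z\le h+\eta$, and at most $Ru_1$ when $z\ge h+\eta$. Also $U(h-\eta)=(h-\eta)u_0$. The maximum of $U$ is therefore attained near $h$, and the overshoot factor is as close to $K$ as we wish. By compactness, one choice of $\varepsilon$ and of the interval length serves all $K$ in the neighborhood. The overshoot factor is then continuous in $K$, and so equals $\kappa$ for some $K$.
\end{proof}

\subsection{Reliability}
\begin{proof}[Proof of Theorem~\ref{thm:reliability}]
Choose $\gamma>1$ with $\gamma^7<R$ and $R/\gamma^6>\Delta_0$. Put $h=R/\gamma$, $w_1=1$, and $w_2=\varepsilon$. Define $w_3$ by $(R+w_3)/(1+w_3)=R/\gamma^3$. As $\varepsilon\to0$, both $u_0$ and $u_1$ tend to $R/\gamma^3$, and $g=d_1/d_0$ decreases to one. Take
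\[
x=\gamma^{-4},\qquad y=\frac{h\sqrt g}{d_0u_0},\qquad \tilde y=\frac yg.
\]
Then $\tilde yd_0u_0<h<yd_0u_0$, and $x/y\to R/\gamma^6$. For small $\varepsilon$, the transitions are as follows, with stars again marking cascades.
\[
\begin{array}{lllll}\toprule
\text{Odds}&\text{Limit}&\text{Location}&\text{After }L&\text{After }H\\\midrule
x&\gamma^{-4}&(1/h,1)&x/u_0\ {}^*&xd_0\\
xd_0&R/\gamma^4&(1,h)&x&xd_0u_0\ {}^*\\\midrule
y&\gamma^2/R&(1/h,1)&y/u_0\ {}^*&yd_0\\
yd_0&\gamma^2&(1,h)&y&yd_0u_0\\
yd_0u_0&R/\gamma&(h,R)&\tilde yu_0&yd_0u_0u_1\ {}^*\\
\tilde yu_0&1/\gamma&(1/h,1)&\tilde y&\tilde yd_0u_0\\
\tilde y&\gamma^2/R&(1/h,1)&\tilde y/u_0\ {}^*&\tilde yd_0\\
\tilde yd_0&\gamma^2&(1,h)&\tilde y&\tilde yd_0u_0\\
\tilde yd_0u_0&R/\gamma&(1,h)&\tilde yu_0&\tilde yd_0u_0^2\ {}^*\\\bottomrule
\end{array}
\]
Smooth the experiment, keeping $x$ and $y$ fixed and letting $\tilde y=yd_0/d_1<y$.

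By \eqref{eq:change}, the likelihood ratio $\PP_H(\mathcal L)/\PP_L(\mathcal L)$ equals $\EE_L[y_\infty/y_0\mid\mathcal L]$. From $x$, every $L$ herd ends at $x/u_0$, so this ratio is $1/u_0$. From $y$, an $L$ herd ends at $y/u_0$ or at $\tilde y/u_0$, and the latter has positive probability. The ratio is then strictly below $1/u_0$. The prior is the same in the two regimes, so Bayes' rule gives $C_L(v_2)>C_L(v_1)$.
\end{proof}

\end{document}
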